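\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Short proofs for derivations of Murray--von Neumann algebras]
{Short proofs of some theorems on derivations of Murray--von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a von Neumann algebra of type II$_1$ and let $S(\cM)$ be its
algebra of affiliated operators. Ber, Kudaybergenov and Sukochev proved that a
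derivation of $S(\cM)$ is zero whenever its range lies in a proper Calkin
operator space or, for a factor $\cM$, in a proper $\cM$-bimodule. We deduce
this theorem from one application of the Leibniz rule and one comparison of
singular values. In the factor case, a left module structure suffices. We also
give short proofs of their results on the algebra $AD(\cR)$ of approximately
differentiable operators (it is proper, and carries a non-spatial extension of
the approximate derivative) and on non-extendable derivations of Cartan masas.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a finite von Neumann algebra, let $S(\cM)$ be the Murray--von
Neumann algebra of operators affiliated with it, and let $\cA$ be a subalgebra
of $S(\cM)$. By a \emph{derivation} on $\cA$ we mean a linear map
$\delta:\cA\to S(\cM)$ obeying the Leibniz rule
$\delta(xy)=\delta(x)y+x\delta(y)$. It is \emph{spatial} if it has the form
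$x\mapsto[a,x]=ax-xa$ with $a\in S(\cM)$, and \emph{inner} if $a$ can be taken
in $\cA$.

Kadison and Liu \cite{KL1,KL2} showed that, for $\cM$ of type II$_1$, no
non-zero derivation of $S(\cM)$ takes all its values in $\cM$. The main theorem
of Ber, Kudaybergenov and Sukochev \cite[Theorem 3.2]{BKS} replaces the target
$\cM$ by an arbitrary Calkin operator space $\cB\subsetneq S(\cM)$. The same
authors later proved the much deeper result that all derivations of $S(\cM)$
are inner in type II$_1$ (see \cite{BKS2}, and \cite{HKS} for additive
derivations). That result is not used here. To derive the theorem on Calkin
spaces from it, one would still have to exclude non-zero inner derivations with
range in $\cB$.

Our main purpose is to prove the theorem on Calkin spaces by elementary means
(Theorem~\ref{main} and Corollary~\ref{factor}). The closest earlier argument,
and the only one known to us in this generality, is that of \cite{BKS}, from
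which we keep the idea of reading the Leibniz rule as
$\delta(a)b=\delta(ab)-a\delta(b)$. In \cite{BKS} this identity is used after
three preparations. The derivation is made hermitian. Its continuity in the
rank metric is established, so that $a$ may be taken bounded. Finally,
$\delta(a)$ is transported to a function on an interval, using the isomorphism
theorem for measure algebras, the extension of isomorphisms to measurable
operators, and the correspondence between Calkin operator spaces and Calkin
function spaces. We need none of these steps. Clearing a denominator in the
Leibniz rule shows at once that $\cB$ contains a non-zero right ideal of
$S(\cM)$, and a single operator with discrete spectrum then shows that
$\cB=S(\cM)$.

The other results announced in the abstract of \cite{BKS} concern the
hyperfinite II$_1$-factor $\cR$, and they too have short proofs. In \cite{BKS}
the approximate derivative is extended to an algebra $AD(\cR)$ through a tower
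of matrix algebras, and the inequality $AD(\cR)\ne S(\cR)$ is obtained from a
function of Jarn\'ik and the integral closedness of $AD[0,1]$. We define the
extension by one formula, as a limit of difference quotients. Properness is
then a consequence of the Banach--Steinhaus theorem (Theorem~\ref{AD}), although
this argument, unlike the original, exhibits no particular operator outside
$AD(\cR)$. Lastly, the construction in \cite{BKS} of a non-extendable
derivation on a Cartan masa of $\cR$ relies on the theorem of \cite{BSZ} about
the Heisenberg relation and on the Connes--Feldman--Weiss theorem. We replace
both by a short estimate, which works in every II$_1$-factor with separable
predual (Theorem~\ref{Cartan}).

Section~\ref{prel} fixes notation. Section~\ref{range} contains the whole proof
of the main theorem. Sections~\ref{approx} and~\ref{masa}, which do not depend
on Section~\ref{range}, deal with $AD(\cR)$ and with Cartan masas respectively.

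\section{Preliminaries}\label{prel}

Throughout, $\cM$ is a finite von Neumann algebra with unit $\one$. The closed
densely defined operators affiliated with $\cM$ form a $*$-algebra $S(\cM)$
under the closures of the usual sum and product \cite{Nel}. It contains every
finite-valued Borel function of each of its self-adjoint elements, and its
bounded elements are those of $\cM$.

Suppose that $\tau$ is a faithful normal tracial state on $\cM$. The
\emph{singular value function} $\mu(x)$ of $x\in S(\cM)$ is
\begin{equation}\label{mu}
\mu(t,x)=\inf\{s\ge0:\ \tau(\chi_{(s,\infty)}(|x|))\le t\},\qquad t>0.
\end{equation}
It is finite and non-increasing. For $x,y\in S(\cM)$, $a,b\in\cM$ and a
projection $e\in\cM$, we have the standard relations \cite[Section 2]{FK}
\begin{gather}
\mu(t,axb)\le\|a\|\,\|b\|\,\mu(t,x),\qquad
\mu(t,xe)=0\quad\text{for } t\ge\tau(e),\label{prod}\\
\mu(s+t,x+y)\le\mu(s,x)+\mu(t,y).\label{sum}
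\end{gather}
A \emph{Calkin operator space} is a linear subspace $\cB\subset S(\cM)$ which,
together with an element $y$, contains all $x\in S(\cM)$ with
$\mu(x)\le\mu(y)$. By \eqref{prod}, it is an $\cM$-bimodule. As in \cite{BKS},
a trace $\tau$ is understood to be fixed whenever Calkin spaces are mentioned.

If $\cM$ is atomless (for instance, of type II$_1$), then a projection
$p\in\cM$ has subprojections of every trace between $0$ and $\tau(p)$.

\section{Vanishing of derivations with values in a proper Calkin space}
\label{range}

We begin with an observation that involves no trace.

\begin{prop}\label{ideal}
Let $\cB\subset S(\cM)$ be a left $\cM$-submodule containing the range of a
non-zero derivation $\delta:S(\cM)\to S(\cM)$. Then $pS(\cM)\subset\cB$ for some
non-zero projection $p\in\cM$.
\end{prop}

\begin{proof}
Choose $x$ with $\delta(x)\ne0$ and put $c=(\one+xx^*)^{-1}$. Both $c$ and $cx$
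are bounded, since $(cx)(cx)^*=xx^*(\one+xx^*)^{-2}\le\one$. As $c$ is
invertible in $S(\cM)$, the element $d=c\,\delta(x)$ is non-zero. By the Leibniz
rule,
\[
dy=c\,\delta(xy)-(cx)\,\delta(y)\in\cB\qquad\text{for all }y\in S(\cM).
\]
Thus $dS(\cM)\subset\cB$. The non-zero projection $p=\chi_{(0,\infty)}(dd^*)$
lies in $dS(\cM)$, because $p=dd^*g(dd^*)$, where $g(s)=1/s$ for $s>0$ and
$g(0)=0$.
\end{proof}

The next statement is \cite[Theorem 3.2]{BKS} when $\cM$ is of type II$_1$.

\begin{thm}\label{main}
Let $\cM$ be an atomless von Neumann algebra with a faithful normal tracial
state $\tau$, and let $\cB\subsetneq S(\cM)$ be a Calkin operator space. Then
every derivation of $S(\cM)$ with range in $\cB$ is zero.
\end{thm}

\begin{proof}
Otherwise Proposition~\ref{ideal} gives a projection $p\neq0$ with
$pS(\cM)\subset\cB$. We show that every $x\in S(\cM)$ then belongs to $\cB$.

Put $t_k=2^{-k}\tau(p)$ for $k\ge0$, split $p$ into orthogonal projections
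$p_1,p_2,\dots$ with $\tau(p_k)=t_k$, and let
\[
y=\sum_{k\ge1}\mu(t_k,x)\,p_k .
\]
This positive self-adjoint operator is affiliated with $\cM$, so $y=py\in\cB$.
Its coefficients are non-decreasing in $k$, and $\sum_{j\ge k}p_j$ has trace
$t_{k-1}$. Hence, by \eqref{mu},
\[
\mu(t,y)\ge\mu(t_k,x)\ge\mu(t,x)\qquad\text{for } t_k\le t<t_{k-1},\quad k\ge1.
\]
That is, $\mu(x)\le\mu(y)$ on $(0,\tau(p))$.

Now write $\one=e_1+\dots+e_n$ with projections $e_i$ of trace at most
$\tau(p)$. By \eqref{prod}, the function $\mu(xe_i)$ is dominated by $\mu(x)$
and vanishes on $[\tau(p),\infty)$. Therefore $\mu(xe_i)\le\mu(y)$ everywhere,
and $x=\sum_i xe_i\in\cB$. This contradicts $\cB\ne S(\cM)$.
\end{proof}

For factors, Proposition~\ref{ideal} yields \cite[Corollary 3.3]{BKS} directly,
with ``left module'' in place of ``bimodule''.

\begin{cor}\label{factor}
Let $\cM$ be a II$_1$-factor and let $\cB\subsetneq S(\cM)$ be a left
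$\cM$-submodule. Then every derivation of $S(\cM)$ with range in $\cB$ is zero.
\end{cor}

\begin{proof}
Otherwise take $p$ from Proposition~\ref{ideal}. Since $\one$ is a finite sum
of projections subequivalent to $p$, there are $v_1,\dots,v_n\in\cM$ with
$\sum_i v_i^*pv_i=\one$. Then $x=\sum_i v_i^*(pv_ix)\in\cB$ for every
$x\in S(\cM)$, a contradiction.
\end{proof}

\begin{rem}
Let $\cM$ be any algebra of type II$_1$, possibly without a faithful normal
tracial state. Then a left $\cM$-submodule $\cB\subset S(\cM)$ contains the
range of a non-zero derivation of $S(\cM)$ if and only if $zS(\cM)\subset\cB$ for
some central projection $z\ne0$.

Indeed, given $z$, use $[a,\cdot\,]$ with a non-central $a\in z\cM$.
Conversely, take $p$ from Proposition~\ref{ideal} and a maximal orthogonal family
of projections equivalent to $p$. Since $\cM$ is finite, so is the family. Let
$q$ be its sum. By maximality and the comparison theorem,
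$z(\one-q)\precsim zp$ for some central projection $z\neq0$. Thus $z$ is a
finite sum of projections subequivalent to $p$, and the preceding proof gives
$zS(\cM)\subset\cB$. Since $zS(\cM)$ contains unbounded operators, the case
$\cB=\cM$ recovers the theorem of Kadison and Liu for all algebras of type
II$_1$.
\end{rem}

\section{The approximate derivation on $AD(\cR)$ as a limit of difference
quotients}\label{approx}

\subsection{The algebra $AD(\cR)$}

Write the hyperfinite II$_1$-factor as
$\cR=\bigotimes_{k\ge1}M_2(\mathbb C)$, and let $\cR_n$ be the product of the
first $n$ factors. Number its standard matrix units $e^{(n)}_{j,k}$,
$0\le j,k<2^n$, so that
\begin{equation}\label{units}
e^{(n)}_{j,k}=e^{(n+1)}_{2j,2k}+e^{(n+1)}_{2j+1,2k+1}.
\end{equation}
The diagonal matrix units generate a masa $\cD$. We identify $\cD$ with
$L_\infty[0,1]$ by $e^{(n)}_{j,j}=\chi_{[j2^{-n},(j+1)2^{-n})}$, and
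$S(\cD)\subset S(\cR)$ with the algebra $S[0,1]$ of classes of measurable
functions.

Two topologies on $S(\cR)$ will be used. A sequence $x_n$ tends to $0$ \emph{in
measure} if $\mu(t,x_n)\to0$ for every $t>0$. This makes $S(\cR)$ a complete
metrizable topological $*$-algebra \cite{Nel,FK}. The \emph{rank metric} is
$\rho(x,y)=\tau(\chi_{(0,\infty)}(|x-y|))$. It is invariant under translations,
unitary conjugations and multiplication by non-zero scalars, and the ring
operations and the involution are $\rho$-continuous. By \eqref{mu}, we have
$\mu(t,x-y)=0$ for $t\ge\rho(x,y)$.

Let $AD[0,1]\subset S[0,1]$ be the $*$-algebra of functions having a finite
approximate derivative $\partial_{AD}f$ almost everywhere. We use the following
classical theorem of Whitney \cite[Theorem 3.1.16]{Fed}: given $f\in AD[0,1]$
and $\varepsilon>0$, there is $g\in C^1[0,1]$ which equals $f$ outside a set of
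measure less than $\varepsilon$.

\begin{defn}[\cite{BKS}]
The algebra $AD(\cR)$ is the $\rho$-closure of the $*$-algebra generated by
$AD[0,1]$ and $\bigcup_n\cR_n$. The $\rho$-closure of $\bigcup_n\cR_n$ alone,
which is von Neumann's ring of continuous geometry, is denoted by $\cR_\infty$.
\end{defn}

\subsection{Difference quotients}

Consider the cyclic permutation matrices
\[
u_n=\sum_{j\bmod 2^n}e^{(n)}_{j,j+1}\in\cR_n .
\]
By \eqref{units} we have $u_{n+1}^2=u_n$, so these unitaries commute. Moreover,
\begin{equation}\label{shift}
(u_nfu_n^*)(t)=f(t+2^{-n}\bmod 1),\qquad f\in S[0,1].
\end{equation}
Indeed, for $f=e^{(m)}_{k,k}$ with $m\ge n$ this follows from
$u_n=u_m^{2^{m-n}}$ and $u_me^{(m)}_{k,k}u_m^*=e^{(m)}_{k-1,k-1}$, and the span
of these functions is dense in measure in $S[0,1]$.

Imitating the definition of the generator of an automorphism group, we put
\[
\Delta_n(x)=2^n(u_nxu_n^*-x),\qquad \Delta(x)=\lim_{n\to\infty}\Delta_n(x).
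\]
The domain $\cE$ of $\Delta$ consists of all $x\in S(\cR)$ for which the limit
exists in measure.

\begin{prop}\label{closed}
The set $\cE$ is a $*$-subalgebra of $S(\cR)$ and $\Delta$ is a derivation on
it. Both $\cE$ and $\ker\Delta$ are $\rho$-closed in $S(\cR)$.
\end{prop}

\begin{proof}
Each $\Delta_n$ is linear, preserves adjoints, and satisfies
\[
\Delta_n(xy)=\Delta_n(x)y+x\Delta_n(y)+2^{-n}\Delta_n(x)\Delta_n(y).
\]
Letting $n\to\infty$ gives the first assertion. The invariance properties of
$\rho$ give
\begin{equation}\label{lip}
\rho(\Delta_n(x),\Delta_n(y))\le2\rho(x,y)\qquad\text{for all }n.
\end{equation}
So if $\rho(x_k,x)\to0$, then $\Delta_n(x_k)\to\Delta_n(x)$ in measure as
$k\to\infty$, uniformly in $n$. A uniform limit of Cauchy sequences is Cauchy,
and a uniform limit of null sequences is null. As $S(\cR)$ is complete in
measure, the second assertion follows.
\end{proof}

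\begin{prop}\label{values}
The algebra $\cE$ contains $AD[0,1]$ and every $\cR_m$. We have
$\Delta=\partial_{AD}$ on $AD[0,1]$ and $\Delta=0$ on $\cR_m$.
\end{prop}

\begin{proof}
Let $f\in AD[0,1]$ and $\varepsilon>0$, and take $g\in C^1[0,1]$ with
$\rho(f,g)<\varepsilon$. By the Lebesgue density theorem, $\partial_{AD}f=g'$
almost everywhere on $\{f=g\}$. Together with \eqref{lip}, this shows that
$\Delta_n(f)-\partial_{AD}f$ and $\Delta_n(g)-g'$ agree outside a set of measure
at most $3\varepsilon$. By \eqref{shift}, the latter sequence tends to $0$
pointwise on $[0,1)$, hence in measure. Since $\varepsilon$ is arbitrary,
$\Delta_n(f)\to\partial_{AD}f$ in measure.

In particular, $\Delta(e^{(m)}_{j,j})=0$. Also $\Delta(u_m)=0$, because $u_m$
commutes with every $u_n$. These elements generate the algebra $\cR_m$.
\end{proof}

We can now recover the assertions about $AD(\cR)$ made in the abstract of
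\cite{BKS}.

\begin{thm}\label{AD}
The approximate derivative extends to a derivation
$\delta_{AD}:AD(\cR)\to S(\cR)$ which is not spatial. Furthermore,
\[
\cR_\infty\subsetneq AD(\cR)\subsetneq S(\cR),
\]
and in fact $\cD\not\subset AD(\cR)$.
\end{thm}

\begin{proof}
By Propositions~\ref{closed} and~\ref{values}, we have $AD(\cR)\subset\cE$ and
$\cR_\infty\subset\ker\Delta$, and $\delta_{AD}=\Delta|_{AD(\cR)}$ is a
derivation extending $\partial_{AD}$.

Let $f(t)=t$ and $f_m(t)=2^{-m}\lfloor2^mt\rfloor$. These functions lie in
$\cD\cap AD(\cR)$, and
\begin{equation}\label{jump}
\|f-f_m\|\to0,\qquad\Delta(f_m)=0,\qquad\Delta(f)=\one.
\end{equation}
Hence $f\notin\cR_\infty$. Spatial derivations are continuous in measure, so
\eqref{jump} also shows that $\delta_{AD}$ is not spatial.

Finally, by the Banach--Steinhaus theorem \cite[Theorem 2.8]{Rudin}, an
everywhere defined pointwise limit of a sequence of continuous linear maps from
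a Banach space to a Hausdorff topological vector space is continuous. If $\cD$
were contained in $AD(\cR)$, this would apply to the maps
$\Delta_n:(\cD,\|\cdot\|)\to S(\cR)$, where $S(\cR)$ carries the measure
topology. Then $\Delta|_{\cD}$ would be continuous, contrary to \eqref{jump}.
\end{proof}

\section{Derivations on a Cartan masa which admit no extension}\label{masa}

Both examples in this section rest on the following obstruction. Its proof uses
powers of an operator in the manner of Wielandt \cite{Wie}, and takes the place
of the appeal to \cite{BSZ} in \cite{BKS}.

\begin{prop}\label{equiv}
Let $\cM$ have a faithful normal tracial state, let $\cA\subset\cM$ be an
abelian von Neumann subalgebra, and let $u\in\cM$ be a unitary with
$u\cA u^*=\cA$. Let $D:\cM\to S(\cM)$ be a derivation, and let $w\in\cA$ be a
unitary such that $D(w)$ and $D(uwu^*)$ lie in $S(\cA)$. Then
$D(uwu^*)=uD(w)u^*$.
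\end{prop}

\begin{proof}
Put $v=uwu^*$ and $b=D(u)u^*$. Since $D(u^*)=-u^*D(u)u^*$, the Leibniz rule
gives
\[
h:=D(v)-uD(w)u^*=[b,v].
\]
The element $h$ lies in $S(\cA)$ and so commutes with $v$. Therefore
$[b,v^n]=nv^{n-1}h$, and \eqref{prod} and \eqref{sum} yield
\[
n\,\mu(t,h)=\mu(t,bv^n-v^nb)\le2\mu(t/2,b),\qquad n\ge1,\quad t>0.
\]
Letting $n\to\infty$, we get $h=0$.
\end{proof}

The twisted derivative below, and the idea of testing it against the symmetry
$u_1$, come from \cite[Theorem 6.1]{BKS}.

\begin{thm}
Let $r=\chi_{[0,1/2)}-\chi_{[1/2,1)}$. No derivation $D:\cR\to S(\cR)$ agrees
with $r\,\partial_{AD}$ on $\cD\cap AD[0,1]$. In particular, $r\,\partial_{AD}$
does not extend to a derivation of $S(\cR)$.
\end{thm}

\begin{proof}
Suppose that $D$ exists, and let $w(t)=e^{4\pi it}$. By \eqref{shift},
conjugation by $u_1$ fixes $w$ and changes the sign of $D(w)=4\pi i\,rw\neq0$.
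This contradicts Proposition~\ref{equiv}.
\end{proof}

To obtain derivations defined on a whole masa we use, as does \cite{BKS}, the
commutative extension theorem of Ber, Chilin and Sukochev
\cite[Theorem 3.1]{BCS}. We need only the following case of it: the map
$f\mapsto f'$ on $C^1[0,1]$ extends to a derivation
$\delta_0:S[0,1]\to S[0,1]$. For $\cM=\cR$, the next result is
\cite[Theorem 6.2]{BKS}.

\begin{thm}\label{Cartan}
Let $\cA$ be a Cartan masa in a II$_1$-factor $\cM$ with separable predual.
Then some derivation $\cA\to S(\cA)$ has no extension to a derivation
$\cM\to S(\cM)$.
\end{thm}

\begin{proof}
The algebra $\cA$ is abelian and atomless and has separable predual, so we may
identify $\cA$ with $L_\infty[0,1]$ and $S(\cA)$ with $S[0,1]$. For the unitary
$w(t)=e^{it}$, the element $\delta_0(w)=iw$ is invertible. The unitaries
normalizing $\cA$ generate the factor $\cM$, so one of them, say $u$, satisfies
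$ufu^*\ne f$ for some $f\in\cA$.

Suppose that both $\delta_0|_{\cA}$ and $f\delta_0|_{\cA}$ extend to $\cM$.
Applying Proposition~\ref{equiv} to each extension, we obtain
\[
f\cdot u\delta_0(w)u^*=f\,\delta_0(uwu^*)=ufu^*\cdot u\delta_0(w)u^*.
\]
Cancelling the invertible factor gives $f=ufu^*$, a contradiction.
\end{proof}

\end{document}
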